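# Size-Constrained Weighted Ancestors from Bit Vectors Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

Bille, Nekrich and Pissis (SWAT 2024) proved that size-constrained weighted ancestor queries can be answered in constant time after linear-time preprocessing. Their proof combines heavy paths, rank/select structures, fusion trees, lowest common ancestors, two nested ART decompositions, and a table of all small weighted trees. We give a short, self-contained proof that uses only arrays and bit vectors. A query evaluates one formula at most twice: first on the logarithms of the weights, then on the weights themselves. The method also allows weights to exceed subtree sizes by a polylogarithmic factor.

## 1. Introduction

Let $T$ be a rooted tree with $n$ nodes, and let $\mathrm{size}(v)$ be the number of nodes in the subtree of $v$. Every node counts as its own ancestor. A labelling of the nodes is *monotone* if no node has a larger label than its parent.

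We are given monotone integer weights $w$ satisfying the *size constraint* $1\le w(v)\le \mathrm{size}(v)$. For a node $u$ and an integer $k\ge1$, the query $\mathrm{SWA}(u,k)$ returns the lowest ancestor of $u$ with weight at least $k$, or reports that there is none. As in [3], the model is the word RAM with $\Theta(\log n)$-bit words, and space is counted in words.

**Theorem 1** (Bille, Nekrich and Pissis [3]). *Every rooted tree with $n$ nodes and monotone, size-constrained weights can be preprocessed in $O(n)$ time and space so that $\mathrm{SWA}$ queries take $O(1)$ time.*

All bounds that we prove are deterministic and worst-case.

### Previous work

For arbitrary monotone weights in $\{1,\dots,n\}$, linear space allows $O(\log\log n)$ query time [4, 2]. This is optimal for near-linear space ([11]; see [6, Appendix A]). Mendel and Naor [9, Lemma 4.4 and Appendix A] obtained constant query time when the weight of a node is exactly its number of leaf descendants.

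The only published proof of the full theorem that I know is the one in [3]. It first finds the heavy path containing the answer. For this it contracts the heavy paths and applies the ART decomposition [1] twice, using fusion trees on the top part and tabulated answers on the small parts. It then finishes with rank, select and lowest common ancestor queries.

One could instead find the heavy path with Ganardi's weighted ancestor structure for trees of logarithmic height [5, Proposition 18]. That moves the work into the cited result, which itself uses a micro–macro decomposition and predecessor structures of fusion-tree type.

### What is new

The contribution is a new proof of Theorem 1 that invokes no outside result. It needs no heavy paths, fusion trees, micro–macro decomposition or tabulation of trees. It makes no select, lowest common ancestor or level ancestor queries.

The proof rests on Lemma 3, which answers weighted ancestor queries in any forest using essentially $O(1)$ bits per pair (leaf, possible label). Linear space gives a budget of $O(n\log n)$ bits, which pays for two uses of the lemma:

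1. The whole tree, labelled by $\lfloor\log_2 w\rfloor$, has at most $n$ leaves and $O(\log n)$ possible labels.
2. For each $j$, the nodes with $\lfloor\log_2 w\rfloor=j$ form a forest with at most $n/2^j$ leaves and weights below $2^{j+1}$. This costs $O(n)$ bits per value of $j$.

Section 5, which is not needed for Theorem 1, relaxes the size constraint to $w(v)\le\mathrm{size}(v)\cdot\log^{O(1)}n$.

The ingredients have precedents. Lemma 2 is the textbook one-level version of Jacobson's rank structure [8]. Storing the weights along a path in a bit vector is done in [3]. Finding an ancestor by a predecessor search in left-to-right order is a familiar approach to level ancestors (see [10]). Grouping nodes by a rounded logarithm appears in [7, 6], and counting leaves through disjoint subtrees is the argument behind [1].

## 2. Bit vectors

Write $[m]=\{0,\dots,m-1\}$. Fix $b=\lfloor\log_2 n\rfloor+1$, so that $n<2^b\le 2n$.

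For all $z\in[2^b]$ we tabulate $\mathrm{ones}(z)$, the number of 1-bits of $z$, and $\lg(z)$, the position of its highest 1-bit. This takes $O(n)$ time, using $\mathrm{ones}(0)=0$, $\lg(0)=-1$ and, for $z\ge 1$,

$$\mathrm{ones}(z)=\mathrm{ones}(\lfloor z/2\rfloor)+(z\bmod 2),\qquad \lg(z)=\lg(\lfloor z/2\rfloor)+1 .$$

Thus $\lg(z)=\lfloor\log_2 z\rfloor$ for $z\ge1$. All structures below share these two tables.

We store a set $S\subseteq[m]$ as a bit vector cut into $\lceil m/b\rceil$ blocks of $b$ bits. Bit $h$ of block $i$ is 1 exactly when $ib+h\in S$. Inserting an element takes $O(1)$ time. Creating an empty set, or forming a union by bitwise OR, takes $O(1+m/b)$ time. For $x\in[m]$ define

$$\mathrm{rank}(S,x)=|\{y\in S:y\le x\}|,\qquad \mathrm{pred}(S,x)=\max\{y\in S:y\le x\},$$

where $\max\emptyset=-1$.

**Lemma 2.** *A set $S\subseteq[m]$ stored in this way can be preprocessed in $O(1+m/b)$ time and space so that $\mathrm{rank}$ and $\mathrm{pred}$ take $O(1)$ time.*

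*Proof.* Scan the blocks from left to right. Using the two tables, record for each block $i$ the number $N_i$ of elements in earlier blocks and the largest such element $P_i$.

Given $x=ib+h$ with $h\in[b]$, let $z$ be block $i$ with all bits above position $h$ cleared. Then $\mathrm{rank}(S,x)=N_i+\mathrm{ones}(z)$. Also, $\mathrm{pred}(S,x)$ is $ib+\lg(z)$ if $z\ne0$, and $P_i$ otherwise. ∎

## 3. Forests with few leaves or few labels

Let $F$ be a rooted forest with a monotone labelling $g$ taking values in $[r]$. For a node $u$ and an integer $t$ with $g(u)\le t<r$, let

$$\mathrm{top}(u,t)=\text{the highest ancestor of $u$ in $F$ with label at most } t .$$

No size constraint is assumed in this section.

**Lemma 3.** *Suppose that $F$ has $s\le n$ nodes and $\ell$ leaves, and that $r\le2n$. Then $F$ can be preprocessed in $O(s+r+\ell r/b)$ time and space so that $\mathrm{top}$ takes $O(1)$ time.*

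*Proof.* Number the leaves $0,\dots,\ell-1$ in depth-first order, so that the leaves below any node have consecutive numbers. Let $\lambda(v)$ be the smallest leaf number in the subtree of $v$, and put

$$\mathrm{key}(v)=r\,\lambda(v)+g(v).$$

Nodes with the same key are ancestors of the same leaf, so there is a unique highest one among them.

**The structure.** We store $\lambda$ and the following:

- for each $t\in[r]$, the set $R_t=\{\lambda(v): v\text{ is a root or } g(\mathrm{parent}(v))>t\}\subseteq[\ell]$;
- the set $K\subseteq[\ell r]$ of all keys;
- an array $A[1..|K|]$, where $A[i]$ is the highest node whose key is the $i$-th smallest element of $K$.

Each set is preprocessed by Lemma 2. We claim that

$$\boxed{\ \mathrm{top}(u,t)=A\Big[\,\mathrm{rank}\big(K,\ r\cdot\mathrm{pred}(R_t,\lambda(u))+t\big)\Big].\ }\tag{1}$$

The right side takes $O(1)$ time to evaluate. To prove (1), let $c=\mathrm{top}(u,t)$. Then $g(c)\le t$, and every proper ancestor of $c$ has label greater than $t$.

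**Step 1: $\mathrm{pred}(R_t,\lambda(u))=\lambda(c)$.** Either $c$ is a root or its parent has label greater than $t$, so $\lambda(c)\in R_t$. Also $\lambda(c)\le\lambda(u)$, because $c$ is an ancestor of $u$.

It remains to show that no node $v$ with $\lambda(c)<\lambda(v)\le\lambda(u)$ contributes to $R_t$. Leaves $\lambda(c)$ and $\lambda(u)$ lie below $c$, and hence so does leaf $\lambda(v)$. Thus $c$ and $v$ are ancestors of a common leaf. Since $\lambda(v)>\lambda(c)$, the node $v$ is not an ancestor of $c$, so it is a proper descendant of $c$. Therefore $v$ has a parent, and $g(\mathrm{parent}(v))\le g(c)\le t$, as required.

**Step 2: $A[\mathrm{rank}(K,r\lambda(c)+t)]=c$.** A node $v$ has its key between $r\lambda(c)$ and $r\lambda(c)+t$, inclusive, exactly when $\lambda(v)=\lambda(c)$ and $g(v)\le t$. All such nodes are ancestors of leaf $\lambda(c)$, and $c$ is one of them. It is the highest one, because its proper ancestors have labels greater than $t$. By monotonicity, none of them has a larger key than $c$.

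So $\mathrm{key}(c)$ is the largest key not exceeding $r\lambda(c)+t$, and $c$ is the highest node with that key. This proves (1).

**Construction.**

1. Compute $\lambda$ by one depth-first traversal, and create empty sets $K,R_0,\dots,R_{r-1}$.
2. For each node $v$, insert $\mathrm{key}(v)$ into $K$. Let $e=r$ if $v$ is a root, and $e=g(\mathrm{parent}(v))$ otherwise. If $e\ge1$, insert $\lambda(v)$ into $R_{e-1}$.
3. For $t=r-2,\dots,0$, set $R_t\leftarrow R_t\cup R_{t+1}$. Each node has now contributed to exactly the sets $R_t$ with $t<e$, as the definition requires.
4. Apply Lemma 2 to all the sets.
5. For each node $v$ in postorder, set $A[\mathrm{rank}(K,\mathrm{key}(v))]\leftarrow v$. The last node written to a cell is the highest one with that key.

We spend $O(1)$ time per node, $O(1+\ell/b)$ on each of the $r$ sets $R_t$, and $O(1+\ell r/b)$ on $K$. The total is $O(s+r+\ell r/b)$, and the same bound holds for the space. ∎

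## 4. Proof of Theorem 1

Define $\mathrm{level}(v)=\lg(w(v))$. Since $1\le w(v)\le n<2^b$, this is a monotone labelling with values in $[b]$. Let $F_j$ be the forest induced in $T$ by the nodes of level $j$, and let it have $s_j$ nodes and $\ell_j$ leaves. One traversal of $T$ builds all these forests.

**The forests have few leaves.** We claim that

$$\ell_j\le n/2^j. \tag{2}$$

Suppose that a node of level $j$ has a proper descendant in $T$ of level $j$. By monotonicity, the whole path between them has level $j$, so the upper node is not a leaf of $F_j$. Hence distinct leaves of $F_j$ have disjoint subtrees in $T$. Each such leaf $v$ satisfies $\mathrm{size}(v)\ge w(v)\ge2^j$, which proves (2).

**Preprocessing.** Apply Lemma 3 to the following forests.

- The tree $T$, with labels $\mathrm{level}$ and $r=b$. Call the resulting operation $\mathrm{top}_*$. The cost is $O(n+b+nb/b)=O(n)$.
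- Each nonempty $F_j$, with labels $w$ and $r=2^{j+1}$. Call the resulting operation $\mathrm{top}_j$. By (2), the cost is $O(s_j+2^j+n/b)$.

The total time and space are $O(n)$, because

$$\sum_{j\in[b]}\big(s_j+2^j+n/b\big)\le n+2n+n .$$

**Query.** Here $\mathrm{parent}$ always refers to $T$.

```
SWA(u, k):
1   if k > w(root):    return "none"
2   j ← lg(k)
3   if level(u) < j:   u ← parent(top_*(u, j − 1))
4   if w(u) < k:       u ← parent(top_j(u, k − 1))
5   return u
```

This takes $O(1)$ time.

**Correctness.** Line 1 is correct because the root has the largest weight. From then on $k\le w(\mathrm{root})\le n$, and line 2 gives $2^j\le k<2^{j+1}$.

Line 3 replaces $u$ by its lowest ancestor of level at least $j$. Such an ancestor exists because the root has level at least $j$. Every node skipped has weight less than $2^j\le k$, so the answer does not change.

If now $w(u)\ge k$, the answer is $u$. Otherwise, consider the ancestors $v$ of $u$ with $w(v)<k$. They form an upward path starting at $u$, and they satisfy

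$$2^j\le w(u)\le w(v)<k<2^{j+1}.$$

This path therefore lies in $F_j$, and $\mathrm{top}_j(u,k-1)$ is a valid query that returns its highest node. That node is not the root of $T$, since $w(\mathrm{root})\ge k$. Its parent is the lowest ancestor of $u$ with weight at least $k$. ∎

## 5. Weights larger than subtree sizes

Each further use of Lemma 3 relaxes the size constraint by a factor of $b=\Theta(\log n)$.

**Corollary 4.** *Fix an integer $d\ge0$. Theorem 1 remains true for monotone integer weights with $1\le w(v)\le b^d\cdot\mathrm{size}(v)$.*

*Proof.* We use induction on $d$. The case $d=0$ is Theorem 1. For $d\ge1$, the weights $w'(v)=\lceil w(v)/b\rceil$ satisfy the hypothesis for $d-1$, so we build the structure for them.

Let $F$ be obtained from $T$ by deleting the edges whose endpoints differ in $w'$. Define $g(v)\in[b]$ by $w(v)=b\,(w'(v)-1)+g(v)+1$. Then $g$ is monotone on $F$. Applying Lemma 3 to $F$ with $r=b$ costs $O(n)$.

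Given a query $(u,k)$, report "none" if $k>w(\mathrm{root})$. Otherwise write $k=b(k'-1)+\rho+1$ with $\rho\in[b]$, so that $k'=\lceil k/b\rceil\le w'(\mathrm{root})$. Replace $u$ by its lowest ancestor with $w'\ge k'$. This skips only nodes of weight less than $k$. If now $w(u)\ge k$, return $u$.

Otherwise, every ancestor of $u$ with weight less than $k$ has $w'=k'$, and so lies in the same tree of $F$ as $u$. In that tree, $w(v)<k$ is equivalent to $g(v)\le\rho-1$. The answer is therefore the parent in $T$ of $\mathrm{top}(u,\rho-1)$.

The induction step adds $O(n)$ preprocessing time and space, and $O(1)$ query time. ∎
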